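\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of Kurka's theorem]{A short proof of Kurka's theorem on the variation of the centered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kurka's inequality
$$ \Var Mf \leq C \Var f $$
for the centered Hardy-Littlewood maximal function on the real line. The proof writes $Mf$ as the maximum of two functions which are monotone up to a controlled error. It needs no decomposition into scales and gives $C=8$ in place of $240004$. A further remark gives $C=4$.
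\end{abstract}
\maketitle

\section{Introduction and main results}

For a locally integrable $f:\mathbb{R}\to\mathbb{R}$, the averages and the centered Hardy-Littlewood maximal function are
$$ A_r f(x)=\frac{1}{2r}\int_{x-r}^{x+r} f, \qquad Mf(x)=\sup_{r>0} A_r|f|(x). $$
The regularity theory of maximal functions goes back to J.~Kinnunen \cite{kinnunen}, who obtained bounds in $W^{1,p}(\mathbb{R}^n)$ for $p>1$. P.~Haj\l asz and J.~Onninen \cite{hajonn} asked whether the gradient bound survives at $p=1$. For the non-centered operator on the line, it does by a result of H.~Tanaka \cite{tanaka}, and J.~M.~Aldaz and J.~P\'erez L\'azaro \cite{aldperlaz} showed that this operator never increases the variation
$$ \Var f=\sup_{x_0<\dots<x_m}\ \sum_{j=1}^{m}|f(x_j)-f(x_{j-1})|. $$

The centered operator proved harder. O.~Kurka \cite{kurka} established the inequality $\Var Mf\leq 240004\Var f$ by a long induction on scales, which F.~Temur \cite{temur} adapted to the integers. The conjectured constant $1$ has been obtained for indicator functions by C.~Bilz and J.~Weigt \cite{bilzweigt}; see \cite{hks} and \cite{carweigt} for extensions. The recent preprints \cite{openai} and \cite{long} treat dimensions $n\geq 2$ by elaborate multiscale arguments. For general functions on the line, we know of no earlier proof simpler than the original one.

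Our purpose is to give a short proof of Kurka's theorem in its full generality.

\begin{theorem}\label{thm}
Every function $f:\mathbb{R}\to\mathbb{R}$ of bounded variation satisfies
$$ \Var Mf\leq 8\Var f. $$
\end{theorem}

The constant $8$ comes from the shortest form of the argument. Remark~\ref{remfour} lowers it to $4$, but we do not reach the conjectured value $1$. As in \cite{kurka}, the endpoint Sobolev bound is a consequence.

\begin{corollary}\label{cor}
If $f\in W^{1,1}_{\mathrm{loc}}(\mathbb{R})$ and $f'\in L^1(\mathbb{R})$, then $Mf$ is locally absolutely continuous and $\Vert (Mf)'\Vert_1\leq 8\Vert f'\Vert_1$.
\end{corollary}

Section~\ref{sec:prop} contains a one-sided estimate for $Mf$ in terms of an auxiliary function $w$, and Section~\ref{sec:key} shows that $\int w\leq\Var f$. These two lemmas give the theorem in Section~\ref{sec:thm}. The corollary is derived in Section~\ref{sec:cor}.

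\medskip

We end the introduction with an informal account of the idea and of its sources. Suppose that the maximum of $f$ over an interval is attained in the right half, at a point $t$. Shrink the interval towards its right endpoint, so that its center $x$ travels to $t$. The average decreases only when the value $f(s)$ discarded at the left endpoint $s$ exceeds it. If the average is also above $f(x)$, then $f(x)<f(s)\leq f(t)$, so $x$ lies in a valley of $f$. The rate of decrease is at most the depth of this valley divided by half its width. The supremum of such ratios is $w(x)$.

In this way, each average gives a lower bound for $Mf$ on one whole side of its center, the side where the maximum lies. Sorting the averages according to this side, we express $Mf$ as the maximum of two functions. One of them cannot fall much and the other cannot rise much. Being bounded, both have bounded variation.

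Two ingredients are due to Kurka. He compares intervals with a common endpoint in \cite[Lemma~2.1]{kurka}, and his key lemma \cite[Lemma~3.1]{kurka} sums the depths of valleys over all scales. Our Lemma~\ref{keylemma} is a continuous counterpart of the latter. We prove it by counting components of level sets, a standard method which was applied to maximal functions by Weigt, e.g.\ in \cite{weigt}. For indicator functions, one-sided bounds on $(Mf)'$ inside a gap of the support are used in \cite{bilzweigt} and \cite{carweigt}. As far as we know, the function $w$ and the sorting of intervals by the position of the maximum are new.

\section{A one-sided property of the maximal function}\label{sec:prop}

In this section and the next one, $f\geq 0$ is a Lipschitz function of bounded variation. In particular, $f\leq Mf\leq\sup f$ and $\int|f'|=\Var f$.

\begin{definition}
For $x\in\mathbb{R}$, we put
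$$ w(x)=\sup_{s<x<t}\ \frac{2}{t-s}\big(\min\{f(s),f(t)\}-f(x)\big)_+ . $$
\end{definition}

The function $w$ is lower semicontinuous, and it is bounded by the Lipschitz constant of $f$.

\begin{lemma}\label{lemside}
Let $c\in\mathbb{R}$ and $r>0$, and let $t$ be a point at which $f$ attains its maximum over $[c-r,c+r]$.

{\rm (i)} If $t\geq c$, then $Mf(y)\geq A_rf(c)-\int_c^y(w+|f'|)$ for every $y\geq c$.

{\rm (ii)} If $t\leq c$, then $Mf(y)\geq A_rf(c)-\int_y^c(w+|f'|)$ for every $y\leq c$.
\end{lemma}

\begin{proof}
Reflection interchanges the two statements, so we prove (i). Let $b=c+r$. For $c\leq x<b$, let $h(x)$ be the average of $f$ over the interval with center $x$ and right endpoint $b$, that is,
$$ h(x)=\frac{1}{2(b-x)}\int_{2x-b}^{b}f=\int_0^1 f\big(b-2\theta(b-x)\big)\,d\theta . $$
The last expression defines a Lipschitz function on all of $[c,b]$, with $h(b)=f(b)$. We have $h(c)=A_rf(c)$, $h\leq Mf$ and $h\leq f(t)$.

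Suppose that $c\leq x<t$ and $h(x)>f(x)$, and put $s=2x-b$. Then $c-r\leq s<x$, and so $f(s)\leq f(t)$. The definition of $w$ gives
$$ f(s)-h(x)\leq \min\{f(s),f(t)\}-f(x)\leq\frac{t-s}{2}\,w(x)\leq(b-x)\,w(x). $$
Therefore, at such a point,
\begin{equation}\label{eqh}
h'(x)=\frac{h(x)-f(s)}{b-x}\geq -w(x).
\end{equation}

Define $g=\max\{f,h\}$ on $[c,t]$ and $g=f$ on $[t,\infty)$. The two definitions agree at $t$, so $g$ is Lipschitz, and $f\leq g\leq Mf$. We have $g'=f'$ almost everywhere on $\{g=f\}$. On the open set $\{x>c:g(x)>f(x)\}\subset(c,t)$, we have $g=h$, and \eqref{eqh} applies. Hence $g'\geq-(w+|f'|)$ almost everywhere. As $g(c)\geq h(c)$, we obtain
\[ Mf(y)\geq g(y)\geq A_rf(c)-\int_c^y(w+|f'|),\qquad y\geq c. \qedhere \]
\end{proof}

\section{Key lemma}\label{sec:key}

We use Banach's indicatrix formula \cite{banach}: if $f:\mathbb{R}\to\mathbb{R}$ is continuous and $N(\lambda)$ is the number of solutions of $f(x)=\lambda$, then $\int_{\mathbb{R}}N(\lambda)\,d\lambda=\Var f$.

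\begin{lemma}\label{keylemma}
The function $w$ satisfies $\int_{\mathbb{R}}w\leq\Var f$.
\end{lemma}

\begin{proof}
For $\lambda>f(x)$, let $\ell(x,\lambda)\in(0,\infty]$ be the length of the component of the open set $\{f<\lambda\}$ which contains $x$. The function $\ell$ is lower semicontinuous, hence measurable. If $s<x<t$ and $f(x)<\lambda<\min\{f(s),f(t)\}$, then $\ell(x,\lambda)\leq t-s$. It follows that
$$ w(x)\leq\int_{f(x)}^{\infty}\frac{2\,d\lambda}{\ell(x,\lambda)} . $$
For fixed $\lambda$, the integral of $1/\ell(\cdot,\lambda)$ is $1$ over each bounded component of $\{f<\lambda\}$ and $0$ over each unbounded one. If $n(\lambda)$ denotes the number of bounded components, Tonelli's theorem gives
$$ \int_{\mathbb{R}}w\leq\int_{\mathbb{R}}2n(\lambda)\,d\lambda . $$

Both endpoints of a bounded component solve $f(x)=\lambda$. An endpoint shared by two components is a strict local maximum of $f$, and there are only countably many of those. Thus $2n(\lambda)\leq N(\lambda)$ for all but countably many $\lambda$, and Banach's formula finishes the proof.
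\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{thm}]
Since $\Var|f|\leq\Var f$, we may assume that $f\geq0$.

I. Suppose first that $f$ is Lipschitz, and put
$$ V(x)=\int_{-\infty}^{x}(w+|f'|). $$
This function is non-decreasing, and $0\leq V\leq2\Var f$ by Lemma~\ref{keylemma}. Define
$$ \alpha(x)=\inf_{y\geq x}\big(Mf(y)+V(y)\big),\qquad \beta(x)=\inf_{y\leq x}\big(Mf(y)-V(y)\big). $$
The choice $y=x$ shows that $\alpha-V\leq Mf$ and $\beta+V\leq Mf$. On the other hand, Lemma~\ref{lemside} says that every average $A_rf(c)$ is at most $\alpha(c)-V(c)$ or at most $\beta(c)+V(c)$. Consequently,
$$ Mf=\max\{\alpha-V,\ \beta+V\}. $$
In particular, for all $x$ and $y$,
$$ |Mf(x)-Mf(y)|\leq|\alpha(x)-\alpha(y)|+|\beta(x)-\beta(y)|+|V(x)-V(y)|. $$
The functions $\alpha$ and $\beta$ are monotone by their definition. Since $\inf f\leq Mf\leq\sup f$, each of them takes its values in an interval of length $\sup f-\inf f+2\Var f\leq3\Var f$. Hence
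$$ \Var Mf\leq\Var\alpha+\Var\beta+\Var V\leq(3+3+2)\Var f. $$

II. In general, $f$ is bounded, so $f_\varepsilon=A_\varepsilon f$ is Lipschitz for every $\varepsilon>0$. As $f_\varepsilon$ is an average of translates of $f$, we have $\Var f_\varepsilon\leq\Var f$. Moreover,
$$ A_rf_\varepsilon(x)=\frac{1}{2r\varepsilon}\int_{|r-\varepsilon|}^{r+\varepsilon}A_\rho f(x)\,\rho\,d\rho, $$
because both sides are the convolution of $f$ with $y\mapsto\frac{1}{4r\varepsilon}\min\{2r,2\varepsilon,(r+\varepsilon-|y|)_+\}$. The right side is a weighted mean of the numbers $A_\rho f(x)$. It is therefore at most $Mf(x)$, and it tends to $A_rf(x)$ as $\varepsilon\to0$. Thus $Mf_\varepsilon(x)\to Mf(x)$ at every point $x$. Passing to the limit in each finite sum from the definition of the variation, we get
\[ \Var Mf\leq\liminf_{\varepsilon\to0}\Var Mf_\varepsilon\leq8\Var f. \qedhere \]
\end{proof}

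\begin{remark}\label{remfour}
With more bookkeeping, the same functions give $\Var Mf\leq4\Var f$. By part II, it is enough to work in the setting of part I, where $Mf$ is Lipschitz. We claim that
\begin{equation}\label{eqfour}
|(Mf)'|\leq\alpha'-\beta'+w-|f'|
\end{equation}
at every $x$ where these derivatives exist and $V'=w+|f'|$. Here $\alpha'\geq0\geq\beta'$.

As $f+V$ is non-decreasing and $f-V$ is non-increasing, both $\alpha-V$ and $\beta+V$ lie between $f$ and $Mf$. If $Mf(x)=f(x)$, these four functions have the same derivative at $x$. Then $\alpha'-\beta'=2V'$, and \eqref{eqfour} follows. If $Mf(x)>f(x)$, then, up to reflection,
$$ Mf(x)=\alpha(x)-V(x)\quad\text{and}\quad(Mf)'(x)\geq-w(x). $$
Indeed, if $Mf(x)=A_rf(x)$ for some $r$, this follows from Lemma~\ref{lemside}(i) and \eqref{eqh} with $c=x$, since $h\leq Mf$ with equality at $x$. Otherwise $Mf(x)=\lim_{r\to\infty}A_rf(x)$. This limit is independent of $x$, so $x$ is a global minimum of $Mf$, and both relations are clear. Since $\alpha-V$ touches $Mf$ from below at $x$, we obtain $|(Mf)'|\leq(Mf)'+2w=\alpha'+w-|f'|$ there, which proves \eqref{eqfour}.

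Put $B=2\sup f-f(-\infty)-f(\infty)$. From $\alpha\geq f(-\infty)$ and $\beta\geq f(\infty)-V(\infty)$, we get $\Var\alpha+\Var\beta\leq B+2V(\infty)$. So, integration of \eqref{eqfour} yields
$$ \Var Mf\leq B+3\int_{\mathbb{R}}w+\Var f. $$
Finally, for each choice of sign, $\{f<\lambda\}$ has a half-line reaching $\pm\infty$ as a component whenever $f(\pm\infty)<\lambda<\sup f$. Counting also the endpoints of these half-lines in the proof of Lemma~\ref{keylemma}, we find that $B+\int w\leq\Var f$. The bound $4\Var f$ follows.
\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

This deduction is the one in \cite[Section~7]{kurka}, which builds on \cite{aldperlaz} and \cite{tanaka}. It uses the Banach-Zarecki theorem: a function on a compact interval is absolutely continuous exactly when it is continuous, has bounded variation and maps null sets to null sets.

\begin{proof}[Proof of Corollary \ref{cor}]
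We may take $f$ to be non-negative and locally absolutely continuous. Then $\Var f=\Vert f'\Vert_1$, and $f$ is bounded and uniformly continuous. Every $A_rf$ inherits the modulus of continuity of $f$, so $Mf$ is continuous. It has bounded variation by Theorem~\ref{thm}.

For $k\in\mathbb{N}$, the function $M_kf=\sup_{r\geq1/k}A_rf$ is Lipschitz with constant $k\sup f$. At each $x$, either $Mf(x)=f(x)$ or $Mf(x)=M_kf(x)$ for some $k$. Hence the image of a null set $E$ under $Mf$ is contained in the null set $f(E)\cup\bigcup_kM_kf(E)$. We conclude that $Mf$ is locally absolutely continuous, and $\Vert(Mf)'\Vert_1=\Var Mf\leq8\Vert f'\Vert_1$.
\end{proof}

\end{document}
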